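\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Singular polynomials of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the common kernel of the Dunkl operators of types $B_n$ and $D_n$ as a graded representation of the Weyl group, for every rank and all values of the parameters. Together with the known symmetric and dihedral cases, this solves the problem of Dunkl, de Jeu and Opdam for all the infinite families of finite Coxeter groups. Equivalently, we compute the dimensions of all spaces of homomorphisms from standard modules to the polynomial representation of the rational Cherednik algebra. In type $B$ the kernel is multiplicity free, and we list its constituents. In type $D$ the multiplicities are at most two, and we say exactly when two occurs.
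\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview} A polynomial is \emph{singular} for a reflection group if every Dunkl operator kills it. The lowest degree piece of any Dunkl-stable ideal consists of singular polynomials. In particular they give the first equations of every subspace arrangement whose ideal is a module for the Cherednik algebra, as in \cite{Fei}, \cite{BGS} and \cite{Gri}. In 1994, Dunkl, de Jeu and Opdam \cite{DJO} found the parameters for which non-constant singular polynomials exist, and raised the problem of determining which representations of the group they carry.

The answer is known for the dihedral groups (\cite{DJO}, see also \cite{Chm}) and, by work of Dunkl \cite{Dun1}, \cite{Dun2}, for the symmetric groups. For the other classical groups there are partial results. Particular families were constructed in \cite{ChEt}, \cite{DuOp} and \cite{FeSh}. Feigin and Silantyev \cite{FeSi} found all singular copies of the reflection representation for equal parameters. Griffeth \cite{Gri2} described all submodules when the Dunkl--Opdam subalgebra has simple spectrum, and Gusenbauer \cite{Gus} treated rank two. The difficult case is that in which the parameter attached to the transpositions is a positive rational number, so that non-symmetric Jack polynomials have poles. The problem is posed again at the end of \cite{Gri}, for the groups $G(\ell,1,n)$. Here we solve it for $B_n=G(2,1,n)$ and for $D_n$, with no restriction on the parameters. We do not treat $\ell \geq 3$.

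\subsection{Singular bipartitions} Let $W=W_n$ be the group of signed permutations of $x_1,\dots,x_n$. Write $s_{il}$ for the transpositions and $\epsilon_i$ for the sign changes, and put $\overline{s}_{il}=\epsilon_i \epsilon_l s_{il}$. For $c,d \in \CC$ the Dunkl operators are the commuting operators
$$D_i=\partial_i-d\,\frac{1-\epsilon_i}{x_i}-c\sum_{l \neq i} \left( \frac{1-s_{il}}{x_i-x_l}+\frac{1-\overline{s}_{il}}{x_i+x_l} \right).$$
Let $\Sing_n \subseteq \CC[x_1,\dots,x_n]$ be their common kernel; it includes the constants. The irreducible $W$-modules $S^\lambda$ are indexed by bipartitions $\lambda=(\lambda^0,\lambda^1)$ of $n$, where $\lambda^0$ corresponds to the even variables and $\lambda^1$ to the odd ones. We call $\lambda$ \emph{singular} if $S^\lambda$ occurs in $\Sing_n$. It can then occur only in degree
\begin{equation} \label{degree}
\delta(\lambda)=2d|\lambda^1|+cn(n-1)-2c\sum_{\beta \in \lambda} (\text{column}(\beta)-\text{row}(\beta)).
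\end{equation}

\begin{theorem} \label{mult one}
For all $n$, $c$ and $d$, the $W$-module $\Sing_n$ is multiplicity free.
\end{theorem}

It remains to list the singular bipartitions. The main case is
\begin{equation} \label{resonant}
c=\frac{j}{k}, \qquad d=\frac12+p-cm,
\end{equation}
where $j,k$ are coprime positive integers with $k \geq 2$, and $p,m$ are integers with $0 \leq p<j$. For such $c$, the integers $p$ and $m$ exist exactly when $k(d-\frac12) \in \ZZ$, and they are then unique. We call $m$ the \emph{charge}. \emph{All congruences in this paper are modulo $k$.} Let $m_0$ be the least integer with $m_0 \equiv m$ and $m_0 \geq \max(m,0)$.

For $t \geq 1$ let $\la t \ra=(k-1,\dots,k-1,b)$, where $1 \leq b \leq k-1$, be the partition of $t$ of this form. A \emph{James partition} is either a single row $(a)$ with $a \geq 0$, or a partition $(a,\la t \ra)$ with $a \equiv -1$. These index the singular polynomials of type $A$, and they also appear in James's criterion for a Specht module to contain the trivial module (see \cite{Lyl}).

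For a bipartition $\lambda$ we always write $a$ and $e$ for the lengths of the first rows of $\lambda^0$ and $\lambda^1$, and we put $h=m+e$. We write $r$ for the number of rows of $\lambda^0$, with $r=1$ if $\lambda^0$ is empty. Consider the following families, in which every displayed sequence is required to be a partition. The first is
\begin{enumerate}
\item[(0)] $\lambda^0$ is a James partition and $\lambda^1=\emptyset$.
\end{enumerate}
In the next four, $\lambda^1=(e)$ with $e \geq 1$.
\begin{enumerate}
\item[(1)] $\lambda^0=(a)$ with $a \geq m_0$, $h \geq k$, and either $a \equiv m$ or $e \equiv 0$.
\item[(2)] $\lambda^0$ is a James partition, $|\lambda^0| \equiv m$, and $h \leq k-r$.
\item[(3)] $\lambda^0=(a,\la t \ra)$ with $t \geq 1$ and $a \geq m$, and one of the following holds:
$$a \equiv -1,\ h \equiv m,\ h>k-r \qquad \text{or} \qquad a \equiv m,\ h \equiv -1,\ h \geq 2k-1.$$
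\item[(4)] $\lambda^0=(\tau,x)$, where $\tau$ is a James partition, $|\tau| \equiv m$, $h=k-r+1$, and the residue $b$ of the last part of $\tau$ satisfies $1 \leq x \leq b \leq k-2$.
\end{enumerate}
The last two are obtained by adding at least one box to a \emph{base} $\nu$, and $r$ now refers to $\nu$.
\begin{enumerate}
\item[(5)] The base lies in one of (1)--(4), with $|\nu| \equiv m-1$ and $m \leq 1-r$. If it lies in (1) we also require $m \equiv 0$. Then $\lambda=(\nu^0,(e,\la u \ra))$ with $u \geq 1$.
\item[(6)] The base lies in (3) or (4), and the last part $b$ of $\nu^0$ satisfies $b \leq k-2$ and $m=b-r+2$. Append, one box at a time, a row of length $k-1-b$ to $\nu^1$, then a row of length $b$ to $\nu^0$, and so on alternately. Then $\lambda$ is any stage of this process.
\end{enumerate}

\begin{theorem} \label{classification}
The singular bipartitions are as follows.
\begin{enumerate}
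\item[(a)] If $c \notin \mathbf{Q}_{>0} \setminus \ZZ$, they are $((n),\emptyset)$ and the $((a),(e))$ with $e \geq 1$ and $d+ac-\frac12 \in \ZZ_{\geq 0}$.
\item[(b)] If $c=j/k$ as above and $k(d-\frac12) \notin \ZZ$, they are the members of family {\rm (0)}.
\item[(c)] If $c$ and $d$ are as in \eqref{resonant}, they are the members of families {\rm (0)--(6)}.
\end{enumerate}
\end{theorem}

The substance of the theorem is (c). For example,
$$x_3x_4x_5(x_1^2+x_2^2) \qquad \text{and} \qquad x_3x_4(x_1^2-x_2^2)(x_1^2x_2^2-x_3^2x_4^2)$$
are singular for $B_5$ at $(c,d)=(\frac13,\frac16)$ and for $B_4$ at $(c,d)=(\frac12,\frac12)$ respectively. Their types $((2),(3))$ and $((1,1),(2))$ belong to families (1) and (3). By the theorem, neither type is singular at any other nearby parameter. Thus the answer is not obtained by specializing from the lines in the parameter plane along which the polynomial representation is reducible.

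\subsection{Cherednik algebras and type $D$} If $\Delta(E)$ is the standard module of the rational Cherednik algebra with lowest weight $E$, then $\Hom(\Delta(E),\CC[x_1,\dots,x_n])=\Hom_W(E,\Sing_n)$. So the two theorems compute these spaces. The Dunkl operators of type $D_n$ are the $D_i$ at $d=0$. Here \eqref{resonant} holds exactly when $k$ is even, and then $m=k/2$.

\begin{corollary} \label{type D}
For the Weyl group of type $D_n$, the space of singular polynomials is the restriction of the module described by Theorems \ref{mult one} and \ref{classification} at $d=0$. Each irreducible representation occurs in it at most twice. One occurs twice if and only if $c=j/k$ as above with $k$ even, and it is the restriction of $S^{((a),(e))}$ for distinct positive integers $a,e$ with
$$a \equiv e \equiv 0 \qquad \text{or} \qquad a \equiv e \equiv k/2.$$
In particular, if $k$ is an even proper divisor of $n$, the polynomial representation has infinitely many submodules.
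\end{corollary}

The double occurrence for $k=2$ and $e=1$ was found in \cite{FeSi}.

\subsection{Structure of the paper} The main tool is the \emph{layer} of a polynomial. For $j=1$ this is the largest number of disjoint clusters of $k$ equal variables that one can form without the polynomial vanishing. In Section \ref{type A} we bound the layer from above by the number of columns of a diagram. In Section \ref{leading} we attach a tableau to each singular module and use it to bound the layer from below. Comparing the bounds, we prove Theorem \ref{mult one} and the necessity of our list in Section \ref{necessity}. In Section \ref{existence} we construct all the members of the list, prove Corollary \ref{type D}, and return to the questions of \cite{Gri}.

\section{The polynomial representation of type $A$} \label{type A}

\subsection{The graded Hecke algebra} \label{Hecke} Assume $c \neq 0$. On $P_n=\CC[X_1,\dots,X_n]$ define
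$$T_i=\partial_i-c\sum_{l \neq i} \frac{1-s_{il}}{X_i-X_l} \quad \text{and} \quad U_i=X_iT_i-c\sum_{l<i} s_{il}.$$
The $U_i$ commute, and together with $S_n$ they define an action of the graded affine Hecke algebra $H_n$. They are triangular on the monomials $X^\mu$, for an order refining dominance of the sorted exponents. The diagonal entries are
\begin{equation} \label{eigenvalue}
\mu_i-c \cdot \#\{ l \ | \ \mu_l<\mu_i, \text{ or } \mu_l=\mu_i \text{ and } l<i\}.
\end{equation}

For a skew diagram $Y$ and $z \in \CC$, let $Y[z]$ be the irreducible $H_{|Y|}$-module given by Young's seminormal form (see \cite{Ram}). It has a basis indexed by the standard tableaux, on which $U_i$ acts by $z$ minus $c$ times the content of the box containing $i$. We omit $[z]$ if $z=0$. We write $\row(x,y)$ for the row with contents $x,\dots,y-1$.

We say that $Y_1[z_1] \otimes \cdots \otimes Y_q[z_q]$ \emph{occurs} if it is isomorphic to a submodule of $P_n$ for the corresponding parabolic subalgebra. Such a submodule is homogeneous. The usual intertwining operators \cite{KnSa} give two operations on occurrences.
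\begin{itemize}
\item \emph{Swapping.} Two adjacent factors may be interchanged if no eigenvalue of one differs from an eigenvalue of the other by $0$ or $\pm c$.
\item \emph{Rotation.} The map $f \mapsto X_1f(X_2,\dots,X_n,X_1)$ moves the last factor to the front and increases its shift by $1$. It may be reversed on any occurrence on which $U_1=X_1T_1$ is invertible.
\end{itemize}

We also need a standard exact sequence. Let $Y$ be a non-empty partition diagram whose contents have been translated so that the largest is $x-1$, and let $y>x$. Then
\begin{equation} \label{junction}
0 \to Y^{\mathrm{hor}} \to \Ind(\row(x,y) \otimes Y) \to Y^{\mathrm{ver}} \to 0.
\end{equation}
Here $Y^{\mathrm{hor}}$ is obtained by prolonging the first row of $Y$ by $\row(x,y)$. The diagram $Y^{\mathrm{ver}}$ is obtained by placing $\row(x,y)$ with its first box above the last box of that row, so it has one column fewer. Frobenius reciprocity gives the surjection. By the shuffle lemma its kernel has the character of $Y^{\mathrm{hor}}$, and irreducible characters are linearly independent \cite{Kle}.

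\subsection{The irreducible quotient} The form $(f,g)=(f(T)g)(0)$ on $P_n$ is symmetric and $S_n$-invariant, and the $U_i$ are self-adjoint for it. Let $Q_n$ be the quotient by its radical, which is the irreducible quotient of the polynomial representation. The following lemma is a form of the evaluation principle of \cite{Che}; compare also \cite{BaFo}.

\begin{lemma} \label{evaluation}
Each joint eigenspace of $U_1,\dots,U_n$ in $Q_n$ has dimension at most one. If $Y_1[z_1] \otimes \cdots \otimes Y_q[z_q]$ embeds in $Q_n$, then no $Y_i$ has two boxes in one column.
\end{lemma}
\begin{proof}
Put $Z=X_1+\cdots+X_n$. We have $U_i(g \exp Z)=(X_ig+U_ig)\exp Z$. By induction on degree, for each polynomial $g$ there is a polynomial $\phi$ with $g \exp Z=\phi(U) \exp Z$. Taking homogeneous components shows that $Z^u$ generates the degree $u$ part of $P_n$ under the $U_i$. A joint eigenvector $f \in Q_n$ is homogeneous, of a degree $u$ determined by its eigenvalue. By self-adjointness it is zero if $(f,Z^u)=0$. This proves the first assertion.

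If a diagram has two boxes in a column, it has a standard tableau with consecutive entries in one column. The corresponding eigenvector is negated by a transposition, so it is orthogonal to $Z^u$. This proves the second assertion.
\end{proof}

\subsection{Layers} For the rest of this section $c=j/k$ with $j,k$ coprime and positive and $k \geq 2$. Let $J \subseteq P_k$ be the kernel of $P_k \to Q_k$. It is generated by translation invariant polynomials, and its zero set is the line $X_1=\cdots=X_k$. For a set $S$ of $k$ indices, let $J_S \subseteq P_n$ be the ideal generated by $J$ in those variables. Put
$$E_s=\bigcap (J_{S_1}+\cdots+J_{S_s}),$$
where the intersection is over all disjoint $S_1,\dots,S_s$. Thus $E_0=0$, and $E_s=P_n$ if $sk>n$. We use the following results of Dunkl \cite{Dun1}, \cite{Dun2} and Etingof--Stoica \cite{EtSt}, in the form given in Sections 2 and 3 of \cite{BGS}.

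\begin{theorem} \label{known}
The ideals $E_s$ are exactly the $S_n$-stable ideals of $P_n$ that are stable under the $T_i$. In particular $Q_n=P_n/E_{\lfloor n/k \rfloor}$. The common kernel of the $T_i$ is the sum of one copy of $S^\tau$ for each James partition $\tau$ of $n$. For $\tau=(sk+k-1,\la t \ra)$ this copy generates $E_{s+1}$, and the largest exponent appearing in it is
$$j \left(s+\left\lfloor \frac{n-sk-1}{k-1} \right\rfloor \right).$$
\end{theorem}

The \emph{layer} of a non-zero polynomial, or of a non-zero subspace, is the largest $s$ such that it is not contained in $E_s$. It is at most $\lfloor n/k \rfloor$. Each $X_i$ is a non-zero-divisor modulo $E_s$, so swapping and rotation preserve the layer of an occurrence.

\begin{lemma} \label{exponent bound}
Let $n=sk+q(k-1)+1$ with $q \geq 1$. A polynomial of layer at most $s$ contains a monomial with an exponent at least $j(s+q)$.
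\end{lemma}
\begin{proof}
The $T_i$ and $S_n$ increase neither the layer nor the largest exponent. Applying them we reach one of the modules in Theorem \ref{known}, of layer $s' \leq s<\lfloor n/k \rfloor$. The displayed exponent is $j(s+q)$ for $s'=s$, and it does not decrease when $s'$ decreases.
\end{proof}

The proof of the next lemma is an elementary variant of restriction to a stratum in the sense of \cite{BeEt}.

\begin{lemma} \label{columns}
If $Y_1[z_1] \otimes \cdots \otimes Y_q[z_q]$ occurs with layer $s$, then the total number of columns of the $Y_i$ is at least $N=\min(n,sk+k-1)$.
\end{lemma}
\begin{proof}
Let $V$ be the $H_n$-module generated by the occurrence. Since $\lfloor N/k \rfloor=s$ and $V$ is $S_n$-stable, the projection
$$\pi:P_n \to Q_N \otimes \CC[X_{N+1},\dots,X_n]$$
is non-zero on $V$. Grade the target by degree in the first $N$ variables. Let $u$ be the least degree appearing in $\pi(V)$, and let $\pi_u$ be the corresponding component of $\pi$.

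Take $f \in V$ and $i \leq N<l$, and put $g=(f-s_{il}f)/(X_i-X_l)$. Then $(X_i-X_l)\pi(g)$ has no terms of degree less than $u$. As $X_l$ is a non-zero-divisor of degree $0$, neither has $\pi(g)$. Hence $\pi_u(X_ig)=0$. The formula for $U_i$ now shows that $\pi_u$ is $H_N$-linear on $V$. So there is a non-zero $H_N$-map $V \to Q_N$.

The module $V$ is a quotient of $\Ind(Y_1[z_1] \otimes \cdots \otimes Y_q[z_q])$. By the Mackey theorem \cite{Kle}, the restriction of this induced module to $H_N$ has a filtration with factors $\Ind(Y_1'[z_1] \otimes \cdots \otimes Y_q'[z_q])$, where the subdiagrams $Y_i' \subseteq Y_i$ have $N$ boxes in all. One of these factors has a non-zero map to $Q_N$. By Lemma \ref{evaluation}, its $N$ boxes lie in distinct columns.
\end{proof}

\subsection{Separated factors}

\begin{lemma} \label{separation}
Let $V \subseteq P_N$ and $V' \subseteq P_{n-N}$ be homogeneous submodules for $H_N$ and $H_{n-N}$. For all large integers $z$, the module $P_n$ contains a copy of $V \otimes V'$ with $U_{N+1},\dots,U_n$ shifted by $z-cN$. If $n=N+1$ and $V \subseteq E_{s+1}$, the copy may be chosen inside $E_{s+1}$.
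\end{lemma}
\begin{proof}
Let $u$ and $u'$ be the degrees of $V$ and $V'$. Let $K$ be the span of the monomials of degree $u+u'+z(n-N)$ in which any $N$ exponents have sum at least $u$. It is $H_n$-stable by triangularity. Let $\pi_u$ take the component of degree $u$ in the first $N$ variables. For $i \leq N<l$ we have
$$X_l\frac{1-s_{il}}{X_l-X_i}+s_{il}=1+X_i\frac{1-s_{il}}{X_l-X_i}.$$
So, as in the previous proof, $\pi_u$ is $H_N \otimes H_{n-N}$-linear on $K$, with the last $n-N$ operators shifted by $-cN$. Its image contains $V \otimes (X_{N+1} \cdots X_n)^zV'$.

Suppose a monomial of $K$ has the central character of a constituent of this tensor product. For large $z$, its first $N$ exponents are smaller than all the others by \eqref{eigenvalue}. The eigenvalue of $U_1+\cdots+U_N$ then shows that they have sum $u$. So these central characters do not appear in the kernel of $\pi_u$, and projection onto them lifts the tensor product to $K$.

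For the last assertion we may take $V'=\CC$. For $f \in V$ and fixed large $v$, the polynomial $fX_n^{z-vN}\prod_{i<n}(X_n-X_i)^v$ belongs to $E_{s+1} \cap K$ and maps to $fX_n^z$. The projection preserves $E_{s+1}$.
\end{proof}

\section{Leading terms of singular polynomials} \label{leading}

\subsection{Reduction to type $A$} Put $o_i=(1-\epsilon_i)/2$ and $t_{il}=(s_{il}+\overline{s}_{il})/2$. Then
\begin{equation} \label{Euler}
\sum_i x_iD_i=\sum_i x_i\partial_i-2d\sum_i o_i-2c\sum_{i<l}(1-t_{il}).
\end{equation}
This acts on a copy of $S^\lambda$ of degree $u$ by $u-\delta(\lambda)$, which proves \eqref{degree}.

Put $\theta=d-\frac12$ and $X_i=x_i^2$, and let $F=x_{N+1} \cdots x_n f(X)$. A direct calculation, as in \cite{DuOp}, shows that applying $x_iD_i$ to $F$ replaces $f$ by
\begin{equation} \label{dictionary}
2X_iT_if \quad (i \leq N), \qquad 2\Big(X_iT_i-\theta-c\sum_{l \leq N}s_{il}\Big)f \quad (i>N).
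\end{equation}
Vanishing of these expressions says that the $U_i$ act through the Jucys--Murphy elements of $S_N \times S_{n-N}$, with the second group shifted by $\theta$. So for $c \neq 0$, \emph{singular copies of $S^\lambda$ correspond to occurrences of $\lambda^0 \otimes \lambda^1[\theta]$.}

\begin{lemma} \label{generic}
If $q=\theta+ac \in \ZZ_{\geq 0}$, then $((a),(e))$ is singular.
\end{lemma}
\begin{proof}
This is well known. For irrational $c$, the non-symmetric Jack polynomial with leading exponent $(0^a,q^e)$ spans an occurrence of $(a) \otimes (e)[\theta]$. The existence of a singular copy of $S^\lambda$ in a fixed degree is a Zariski closed condition, so it holds on the whole line $\theta+ac=q$.
\end{proof}

\subsection{The leading tableau} \label{tableau} The following construction adapts Section 2 of \cite{Dun2}. Assume $c \neq 0$, and let $M \subseteq \Sing_n$ be a copy of $S^\lambda$. Let $\mu_n$ be the largest exponent appearing in $M$, and let $M'$ be the space of coefficients of $x_n^{\mu_n}$ in elements of $M$.

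For $i<n$, the divided differences in $D_i$ that involve $x_n$ produce only smaller powers of $x_n$. Hence $M' \subseteq \Sing_{n-1}$. As a $W_{n-1}$-module, $M'$ is a quotient of an $\epsilon_n$-eigenspace of $M$. By the branching rule and \eqref{degree}, $M' \cong S^{\lambda-\beta_n}$ for a unique removable box $\beta_n$. We call $M'$ the \emph{parent} and $\beta_n$ the \emph{last box} of $M$.

Iterating gives an ordering $\beta_1,\dots,\beta_n$ of the boxes, and exponents $0 \leq \mu_1 \leq \cdots \leq \mu_n$. The sequence $(\mu_n,\dots,\mu_1)$ is the lexicographically largest exponent sequence in $M$. The exponent $\mu_i$ is odd exactly when $\beta_i \in \lambda^1$, and by \eqref{degree}
\begin{equation} \label{exponents}
\mu_i=2c\big(i-1-\text{column}(\beta_i)+\text{row}(\beta_i)\big)+\begin{cases} 0 & \text{if } \beta_i \in \lambda^0, \\ 2d & \text{if } \beta_i \in \lambda^1. \end{cases}
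\end{equation}

\begin{proof}[Proof of Theorems \ref{mult one} and \ref{classification} in cases (a) and (b)]
If $c=0$, then $\Sing_n$ is spanned by the monomials whose non-zero exponents are odd and equal to $2d$, and the results are clear.

For the other $c$ in (a) we have $P_n=Q_n$ by \cite{DJO}. Lemma \ref{evaluation} gives multiplicity one and shows that a singular $\lambda$ has the form $((a),(e))$. Suppose $e \geq 1$, and that $a'$ boxes of $\lambda^0$ precede the final box of $\lambda^1$. By \eqref{exponents}, $2d+2a'c$ is a positive odd integer. If $a'<a$, the next exponent $2ec$ is a positive integer, so by hypothesis $c$ is a positive integer. In either case $2d+2ac$ is a positive odd integer. The converse is Lemma \ref{generic}.

In case (b), \eqref{exponents} shows that $\lambda^1=\emptyset$, and Theorem \ref{known} applies.
\end{proof}

\subsection{Rules for the leading tableau} From now on we assume \eqref{resonant}. Write $A_{u,v}$ and $B_{u,v}$ for the boxes in row $u$ and column $v$ of $\lambda^0$ and $\lambda^1$. Define their contents by
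$$\ct(A_{u,v})=v-u, \qquad \ct(B_{u,v})=m+v-u.$$
Then $\mu_i$ is $2c(i-1-\ct(\beta_i))$, plus $2p+1$ if $\beta_i \in \lambda^1$. Since $0<2p+1<2j$, the parity and monotonicity of the $\mu_i$ give
\begin{equation} \label{step}
\begin{gathered}
\ct(\beta_i) \equiv i-1, \qquad \ct(\beta_1) \leq 0, \qquad \ct(\beta_{i+1}) \leq \ct(\beta_i)+1, \\
\ct(\beta_{i+1}) \leq \ct(\beta_i)+1-k \quad \text{if } \beta_i \in \lambda^1 \text{ and } \beta_{i+1} \in \lambda^0.
\end{gathered}
\end{equation}

We extend the ideals $J_S$ and $E_s$ to $\CC[x_1,\dots,x_n]$ along $X_i=x_i^2$, and define layers as before. The extended $E_s$ are stable under the $D_i$ by \eqref{dictionary}. The layer of $M$ is that of the corresponding occurrence. Put
$$\sigma=\sigma(\lambda)=\lfloor a/k \rfloor+\lfloor e/k \rfloor.$$

\begin{lemma} \label{rules}
Let $M$ be a singular copy of $S^\lambda$.
\begin{enumerate}
\item[(a)] The layer of $M$ is at least that of its parent.
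\item[(b)] If $n \geq k$ and $\mu_n-\mu_{n-k+1}<2j$, then the layer of $M$ is greater than that of its $k$th iterated parent.
\item[(c)] If $n>a+e$, then the layer $s$ of $M$ satisfies $sk+k-1 \leq a+e$. In particular $s \leq \sigma$.
\item[(d)] If the layer of $M$ is at most $s$, and $n=sk+q(k-1)+1$ with $q \geq 1$, then $\ct(\beta_n) \leq -q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition of $E_s$, and (c) is Lemma \ref{columns}. For (d), the largest exponent of any $X_i$ is at most $c(n-1-\ct(\beta_n))+p$. Lemma \ref{exponent bound} and $p<j$ give $n-1-\ct(\beta_n) \geq k(s+q)$, as required.

For (b) we use Lemma 4.2 of \cite{Gri}. In $k$ variables it says that the extended ideal $J$ has a basis of non-symmetric Jack polynomials of type $G(2,1,k)$, each indexed by a sequence whose largest and smallest entries differ by at least $2j$. By triangularity, the lexicographically largest sorted exponent sequence of any non-zero element of $J$ has this property too.

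Let $s$ be the layer of the $k$th parent. Choose disjoint $S_1,\dots,S_s \subseteq \{1,\dots,n-k\}$ and $F \in M$ such that the coefficient $F''$ of $x_{n-k+1}^{\mu_{n-k+1}} \cdots x_n^{\mu_n}$ in $F$ is not in $I=J_{S_1}+\cdots+J_{S_s}$. Let $\phi$ be a linear functional on $\CC[x_1,\dots,x_{n-k}]$ that kills $I$ but not $F''$. If $F \in E_{s+1}$, then $(\phi \otimes 1)F \in J$. But its largest sorted exponent sequence is $(\mu_n,\dots,\mu_{n-k+1})$, a contradiction.
\end{proof}

\begin{lemma} \label{top layer}
Let $M$ be a singular copy of $S^{((a),(e))}$. If $e=0$ or $h \geq k$, then $M$ has layer $\lfloor n/k \rfloor$.
\end{lemma}
\begin{proof}
Put $N=k\lfloor n/k \rfloor$; we may assume $N>0$. Then $\ct(\beta_N) \equiv -1$. Suppose $\ct(\beta_N) \leq -1$, so that $\beta_N \in \lambda^1$. Fewer than $k$ boxes follow it, so by \eqref{step} they have content at most $k-2$. They all lie in $\lambda^1$, because a step to $\lambda^0$ would reach a negative content. Thus $e>0$ and $h \leq k-1$, contrary to hypothesis.

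Hence $\ct(\beta_N)>-1$. By Lemma \ref{rules}(d) with $q=1$, the iterated parent of size $N$ has layer $N/k$. Now apply Lemma \ref{rules}(a).
\end{proof}

\section{Necessity and multiplicity one} \label{necessity}

\subsection{Distinguished boxes} To each listed bipartition outside family (1) we assign a \emph{distinguished box}. It is the end of the last row of $\lambda^0$ in families (0), (3) and (4). It is the end of the last row of $\lambda^1$ in families (2) and (5). In family (6) it is the box added last.

This depends only on $\lambda$ and $m$. Indeed, $h \leq k-r$ in family (2), while $h>k-r$ in families (1), (3) and (4). With $r$ the number of rows of $\lambda^0$ itself,
\begin{equation} \label{five six}
m \leq 1-r \ \text{ in family (5)}, \qquad m \geq 3-r \ \text{ in family (6)}.
\end{equation}
In family (6), if the row in progress has $x$ boxes, then $1 \leq x \leq k-2$. The last rows of the two components end in contents congruent to $n-1$ and $n-1-x$, and the former is the distinguished box.

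We will also use that in families (3) and (4), if $x$ is the last part of $\lambda^0$, then
\begin{equation} \label{size}
|\lambda| \equiv x-r+1.
\end{equation}
In family (3) we have $a+e=\sigma k+k-1$.

\begin{theorem} \label{necessity thm}
Let $M$ be a singular copy of $S^\lambda$. Then $\lambda$ belongs to one of the families {\rm (0)--(6)}, and the layer of $M$ is at least $\sigma(\lambda)$. Outside family {\rm (1)}, the last box of $M$ is the distinguished box.
\end{theorem}
\begin{proof}
We use induction on $n$. Let $\beta$ be the last box, so that the theorem holds for $\lambda'=\lambda-\beta$ and for the earlier iterated parents. Below, $a,e,h,r$ refer to $\lambda'$ unless we say otherwise, and $\sigma$ refers to $\lambda$.

We use two consequences of \eqref{step} and the shape of a diagram without further mention. First, if $\beta_{n-1}$ ends the last row of a component and $\beta$ lies in the same component, then $\beta$ either continues that row or begins a new one. The latter requires the length of the row to be $\equiv -1$. Second, an addable box of $\lambda'^0$ has content at least $-r$, with equality only for $A_{r+1,1}$.

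We begin by excluding two situations.

\smallskip
(X1) \emph{$\lambda=(\tau,(u))$, where $\tau$ is a James partition with $r \geq 2$ rows, $|\tau| \equiv m$, $m+u=k-r+1$, and $\beta=B_{1,u}$.} If $b$ is the last part of $\tau$, then $m \equiv b-r+1$ and $u \equiv k-b$. So $n=\sigma k+r(k-1)+1$. As $\ct(\beta)=k-r$, this contradicts Lemma \ref{rules}(c) and (d).

\smallskip
(X2) \emph{$\lambda=((a,b+1),(e))$, where $a \equiv m \equiv b$, $0 \leq b \leq k-2$, $h=k-1$, $\beta=A_{2,b+1}$, and $\lambda'$ is in family {\rm (2)} or {\rm (4)}.} Here $e \equiv k-1-b$. The last $k$ boxes of the tableau are the final $k-1-b$ boxes of $\lambda^1$, followed by the second row of $\lambda^0$. So $\mu_n-\mu_{n-k+1}=2j-2p-1$. The $k$th parent has layer at least $\sigma$, contradicting Lemma \ref{rules}(b) and (c).

\smallskip
\emph{Case 0: $\lambda'$ is in family {\rm (0)}.} If $\beta \in \lambda^0$, Theorem \ref{known} applies. Otherwise $\beta=B_{1,1}$ and $|\lambda^0| \equiv m$. If $r=1$, then $m \leq a$, and $\lambda$ is in (1) or (2). If $r \geq 2$, then $m \leq k-r$. Equality is excluded by (X1), so $\lambda$ is in (2).

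\smallskip
\emph{Case 1: $\lambda'$ is in family {\rm (1)}.} If $\beta=A_{1,a+1}$ then $e \equiv 0$, and if $\beta=B_{1,e+1}$ then $a \equiv m$. In both cases $\lambda$ is in (1). Otherwise $\beta$ begins a second row. By Lemma \ref{top layer} and Lemma \ref{rules}(a) and (c), $a+e \equiv -1$. If $\beta=A_{2,1}$, then $\lambda$ is in (3). If $\beta=B_{2,1}$, then $m \equiv 0$ and $n=\sigma k+k$. Lemma \ref{rules}(c) and (d) give $m \leq 0$, so $\lambda$ is in (5).

\smallskip
\emph{Case 2: $\lambda'$ is in family {\rm (2)}.} Suppose $\beta=B_{1,e+1}$. If $h<k-r$, then $\lambda$ is in (2). If $h=k-r$, then $r=1$ by (X1), and $\lambda$ is in (1).

If $\beta=B_{2,1}$, then $e \equiv -1$. Hence $m=h-e \leq 1-r$, and $\lambda$ is in (5).

If $\beta \in \lambda^0$, then $\ct(\beta) \leq h-k \leq -r$, so $h=k-r$ and $\beta=A_{r+1,1}$. Let $b$ be the residue of the last part of $\lambda'^0$, so that $e \equiv k-1-b$. If $b=k-1$, then $\lambda$ is in (3). If $1 \leq b \leq k-2$, it is in (4). The value $b=0$ is excluded by (X2).

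\smallskip
\emph{Case 3: $\lambda'$ is in family {\rm (3)}.} Let $b$ be the last part of $\lambda'^0$. If $\beta \in \lambda^0$, then $\lambda$ is in (3) unless $r=2$ and $\beta=A_{2,k}$. In that event $n=\sigma k+2(k-1)+1$ and $\ct(\beta)=k-2$, contradicting Lemma \ref{rules}(c) and (d).

If $\beta \in \lambda^1$, then $\ct(\beta) \leq b-r+1<h$, so $\beta=B_{2,1}$. Thus $m \equiv b-r+2$ and $m \leq b-r+2$. If the inequality is strict, then $m \leq 1-r$ and $\lambda$ is in (5). If it is an equality and $b \leq k-2$, then $\lambda$ is in (6). If it is an equality and $b=k-1$, then $n=\sigma k+r(k-1)+1$ and $\ct(\beta)=k-r$, again contradicting Lemma \ref{rules}(c) and (d).

\smallskip
\emph{Case 4: $\lambda'$ is in family {\rm (4)}}, with $\tau,x,b$ as in its definition. If $\beta \in \lambda^0$, then $\beta=A_{r,x+1}$. For $x<b$ we stay in (4). For $x=b$ we obtain a partition only if $r=2$, and this is excluded by (X2).

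If $\beta \in \lambda^1$, then $\ct(\beta) \leq x-r+1<h$, so $\beta=B_{2,1}$. Since $m \equiv |\tau| \equiv b-r+2$, we get $x=b$ and $m \leq b-r+2$. So $\lambda$ is in (5) or (6).

\smallskip
\emph{Case 5: $\lambda'$ is in family {\rm (5)}.} Here $\ct(\beta_{n-1}) \leq m+k-3$. A step to $\lambda^0$ would reach content at most $m-2<-r$, so $\beta \in \lambda^1$. Then $\lambda$ is in (5) unless $\beta=B_{2,k}$. In that event the last $k$ exponents are equal, and the $k$th parent is the base. This contradicts Lemma \ref{rules}(b) and (c).

\smallskip
\emph{Case 6: $\lambda'$ is in family {\rm (6)}.} Let $r$ and $b$ refer to the base, so $m=b-r+2$. The row in progress has length at most $k-2$. So $\beta$ either continues it or lies in the other component.

Suppose $\beta_{n-1}=B_{i+2,x}$. A step to $\lambda^0$ reaches content at most $b+x+1-k-r-i \leq -r-i$. It therefore requires $x=k-1-b$ and $\beta=A_{r+i+1,1}$. The row can be continued beyond length $k-1-b$ only if $i=0$ and $e>k-1-b$. The base is then in family (3), since a base in (4) has $e=h-m=k-1-b$. But now $n=\sigma k+r(k-1)+1$ and $\ct(\beta)=k-r$, contradicting Lemma \ref{rules}(c) and (d).

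Suppose $\beta_{n-1}=A_{r+i+1,x}$. This row cannot be continued beyond length $b$. A step to $\lambda^1$ reaches content at most $x-r-i$, while the least addable content there is $\ct(B_{i+3,1})=b-r-i$. It therefore requires $x=b$ and $\beta=B_{i+3,1}$. In all cases $\lambda$ is the next stage of the process.

\smallskip
In every case in which $\lambda$ is outside family (1), the box $\beta$ is its distinguished box. It remains to bound the layer. For a single row in family (0), and for family (1), use Lemma \ref{top layer}. If $\lambda$ is in family (2) and $|\lambda^1| \equiv 0$, the last $k$ exponents are equal, and we use Lemma \ref{rules}(b). In all other cases $\sigma(\lambda)=\sigma(\lambda')$, and we use Lemma \ref{rules}(a).
\end{proof}

\subsection{Multiplicity one}

\begin{proof}[Proof of Theorem \ref{mult one}]
Only the parameters \eqref{resonant} remain. If $\lambda$ is in family (1), every singular copy of $S^\lambda$ has layer $\lfloor n/k \rfloor$ by Lemma \ref{top layer}. So $\Hom_W(S^\lambda,\Sing_n)$ embeds in a joint eigenspace of $Q_n$, and Lemma \ref{evaluation} applies.

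Otherwise all singular copies of $S^\lambda$ have the same last box $\beta$, and hence the same largest exponent $\mu_n$. Taking the coefficient of $x_n^{\mu_n}$ embeds $\Hom_W(S^\lambda,\Sing_n)$ in $\Hom_{W_{n-1}}(S^{\lambda-\beta},\Sing_{n-1})$. We conclude by induction.
\end{proof}

We may therefore speak of the layer and the last box of a singular bipartition.

\section{Existence} \label{existence}

We describe several operations on singular polynomials. Some have more than one possible outcome, and Theorem \ref{necessity thm} will decide among them.

First note that singularity and layer do not depend on $p$. If $0<p+1<j$, then $p+1 \notin c\ZZ$. So rotation and swapping pass reversibly from $\lambda^0 \otimes \lambda^1[\theta]$ to $\lambda^0 \otimes \lambda^1[\theta+1]$.

\subsection{Adding a box} Let $\nu$ be a bipartition of $n-1$. An \emph{extension} of $\nu$ is a homogeneous $W_{n-1}$-submodule $V \cong S^\nu$ of $\CC[x_1,\dots,x_n]$ that is killed by $D_1,\dots,D_{n-1}$. Its parity in $x_n$ is that of $\deg V-|\nu^1|$.

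Since the Dunkl operators commute, $D_nV$ is zero or again an extension. The last non-zero term of $V,D_nV,D_n^2V,\dots$ consists of singular polynomials. Thus \emph{if $\nu$ has an extension $V$, then some $\nu+\beta$ is singular, of layer at most that of $V$.}

\begin{lemma} \label{children}
\begin{enumerate}
\item[(a)] If $\nu$ is singular of layer $s$, then there is a box $\beta$ with $\ct(\beta) \equiv |\nu|$ such that $\nu+\beta$ is singular of layer at most $s$.
\item[(b)] If $e \geq 1$ and $(\tau,(e+1))$ is singular at charge $m-1$, then some $(\tau,(e))+\beta$ is singular at charge $m$.
\item[(c)] Let $\nu=(\tau,(e))$ be singular of layer $s$ at charge $m$, with $e \geq 1$, $|\nu| \equiv m-1$ and $m \leq k-r$. Then either $(\tau,(e,1))$ is singular at charge $m$, or $(\tau,(e+1))$ is singular of layer at most $s$ at charge $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{separation} to the $H_{n-1}$-module generated by $\nu^0 \otimes \nu^1[\theta]$, and treat $x_n$ as an odd variable in \eqref{dictionary}. This gives extensions of $\nu$ of layer at most $s$ and of arbitrarily large degree. If $\nu$ and $\nu+\beta$ are both singular, then $\delta(\nu+\beta)-\delta(\nu)$ is an integer, odd exactly when $\beta$ is added to $\nu^1$. So $\ct(\beta) \equiv |\nu|$, which proves (a).

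For $i<n$ we have the operator identity
$$x_iD_i \, x_n=x_n \, x_iD_i+2c\,t_{in}x_n.$$
Let $w$ be odd in $x_n$ and lie in the isotypic component of type $(\tau,(e+1))$. Then $t_{in}w=o_iw$. Replacing $d$ by $d+c$ subtracts $2c\,o_i$ from $x_iD_i$ and lowers the charge by one. Hence $D_1,\dots,D_{n-1}$ kill $w/x_n$ at charge $m$ if and only if they kill $w$ at charge $m-1$. In that case $D_n$ kills $w$ at charge $m-1$ as well, because each parity component of $w$ is symmetric in its $e+1 \geq 2$ odd variables. In the situation of (b), division by $x_n$ therefore gives an extension of $(\tau,(e))$. This proves (b).

In (c), the hypothesis $m \leq k-r$ ensures that $B_{2,1}$ maximizes $\delta(\nu+\beta)$ among the addable boxes of content $\equiv m-1$. So, starting in large degree and applying $D_n$ repeatedly, we reach an extension $V$ of degree $\delta(\tau,(e,1))$. It is odd in $x_n$, so the $W$-module it generates has constituents of types $(\tau,(e,1))$ and $(\tau,(e+1))$ only. If $D_nV=0$, then $(\tau,(e,1))$ is singular. Otherwise $x_nD_nV=(\sum_i x_iD_i)V$ has type $(\tau,(e+1))$ by \eqref{Euler}. As $D_nV$ is an extension, the previous paragraph shows that $x_nD_nV$ is singular at charge $m-1$.
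\end{proof}

\subsection{Exchanging the ends of the first rows} Fix the charge and a partition $\rho$, possibly empty. Write $\{a;h\}$ for the bipartition $((a,\rho),(h-m))$.

\begin{lemma} \label{exchange}
Suppose $\{a;h\}$ is singular of layer $s$, with $e=h-m \geq 1$ and $a+e=\min(n,sk+k-1)$.
\begin{enumerate}
\item[(a)] If $a>h \geq \rho_1$, then $\{h;a\}$ is singular.
\item[(b)] If $h>a+k>m$, then $\{h-k;a+k\}$ is singular.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $p=0$, so that $(a,\rho) \otimes \row(m,h)$ occurs with layer $s$.

In (a), restriction gives an occurrence of $(h,\rho) \otimes \row(h,a) \otimes \row(m,h)$. Induce on the last two factors and apply \eqref{junction}. If the resulting map to $P_n$ killed the submodule, we would have an occurrence of layer $s$ with only $a+e-1$ columns. This contradicts Lemma \ref{columns}. So $(h,\rho) \otimes \row(m,a)$ occurs.

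In (b), restriction gives $(a,\rho) \otimes \row(m,a+k) \otimes \row(a+k,h)$. Rotate the last factor $j$ times, swapping it back to the end between rotations. The swaps are allowed since $1,\dots,j-1 \notin c\ZZ$. As $j=ck$, we obtain
$$\row(a,h-k) \otimes (a,\rho) \otimes \row(m,a+k).$$
If $a=0$ we are done. Otherwise argue with the first two factors as in (a).
\end{proof}

\subsection{Families (0), (1) and (2)} Family (0) is singular by Theorem \ref{known}.

Let $(\tau,(e))$ be in family (2). Since $|\tau| \equiv m$, Lemma \ref{separation} shows that $\tau \otimes (e)[\theta+u]$ occurs for large integers $u$. The differences between eigenvalues of the two factors have the form $p+u-cv$, with $v$ an integer and $v \leq h+r-2 \leq k-2$. For $u \geq 1$ none of these is $0$ or $\pm c$, because the least positive integer in $c\ZZ$ is $ck$. For the same reason $\theta+u \neq 0$. So we may swap the factors and reverse a rotation, which lowers $u$ by one. On reaching $u=0$ we find that $(\tau,(e))$ is singular.

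In family (1), Lemma \ref{generic} covers the case $a \equiv m$. Otherwise $h \equiv m$, $h \geq m_0+k$ and $a>m_0$. We use Lemma \ref{exchange} with $\rho=\emptyset$.

If $a \geq h$, then $\{h-k;a+k\}$ is singular by Lemma \ref{generic}, and it has layer $\lfloor n/k \rfloor$ by Lemma \ref{top layer}. Part (b) gives $\{a;h\}$.

If $a<h$, then $\{h;a\}$ is singular by Lemma \ref{generic}. It too has layer $\lfloor n/k \rfloor$. For $a \geq k$ this is Lemma \ref{top layer}. For $a<k$ it follows from Theorem \ref{necessity thm}, since the residues $m_0$ and $a-m_0$ of the two row lengths have sum less than $k$. Part (a) gives $\{a;h\}$.

\subsection{Family (3) when $m<k$ and $a \geq k-1$} Since parents of singular bipartitions are singular, it suffices to treat $\lambda^0=(a,\rho)$ with $\rho=((k-1)^{R-1})$ and $R$ large. We call the two alternatives in the definition of family (3) the \emph{first} and \emph{second kind}.

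\begin{lemma} \label{slide}
Let $R \geq 2$, and let $a \equiv -1$ and $e \equiv 0$ be positive. Then $((a,\rho),(e))$ is singular at every charge $m$ with $k-R \leq m+e \leq 2k-1$.
\end{lemma}
\begin{proof}
For $m+e=k-R$ it belongs to family (2). Suppose it is singular at charge $m$, where $k-R \leq h=m+e \leq 2k-2$. Put $\nu=((a,\rho),(e-1))$. By Lemma \ref{children}(b), some $\nu+\beta$ is singular at charge $m+1$. We show that every choice except $\beta=B_{1,e}$ lies outside the list for that charge.

If $\beta=A_{1,a+1}$, the first row is $\equiv 0$ and the second has length $k-1$. Only the second kind of family (3) allows this, and it requires $h \geq 2k-1$. No family allows $\beta=A_{2,k}$. If $\beta=A_{R+1,1}$, then family (2) requires $h \leq k-R-1$, family (3) requires $a+e-1 \equiv -1$, and family (4) requires a shorter row $R$.

If $\beta=B_{2,1}$, then family (6) requires a shorter row $R$, and family (5) requires $\nu$ to be listed. But $\nu$ is not in (3) or (4), for the reasons just given. It is not in (2) either, since $h \leq k-R$ would give $|\nu^0| \equiv -R \equiv m \not\equiv m+1$.
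\end{proof}

\begin{lemma} \label{inversion}
Let $e \equiv 0$ be positive, let $R \geq 2$, and let $1-R \leq m<k$. Then $\lambda=(((k-1)^R),(e))$ is singular at charge $m$.
\end{lemma}
\begin{proof}
Put $d^*=c(e+R-k)-d$. This has the form \eqref{resonant}, with $p^*=j-1-p$ and $m^*=2k-m-e-R$. By Lemma \ref{slide} there is a singular copy $M$ of $S^\lambda$ for the parameter $d^*$.

Let $\xi_i$ be the operator $x_iD_i$ at $d=0$, so that $\xi_i=2d^*o_i$ on $M$. Let $\iota$ invert all the variables. On Laurent polynomials we have
$$\iota \xi_i \iota=-\xi_i+2c\sum_{l \neq i}(t_{il}-1).$$
Both components of $\lambda$ are rectangles. So $\sum_{l \neq i}t_{il}$ acts on $M$ by $k-1-R$ on the part even in $x_i$, and by $e-1$ on the odd part. The number $u=c(n+R-k)$ is an integer, and it follows that $\xi_i=2d\,o_i$ on $(x_1 \cdots x_n)^{2u}\iota M$. This is a copy of $S^\lambda$ in the Laurent polynomials, killed by the $D_i$.

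Let $q$ be the least exponent appearing in it. The coefficient of $x_1^q$ in the equation $x_1D_1F=0$ shows that either $q=0$, or $q=2d$ is odd. In the second case $m \equiv 0$, so $m \leq 0$ and $q>0$. Thus our module consists of polynomials.
\end{proof}

We now show that every $\{a;h\}$ in family (3) with this $\rho$ is singular. Lemma \ref{slide} covers the first kind with $h \leq 2k-1$. Lemma \ref{inversion} covers $a=k-1$, since a member with $a \equiv -1$ is always of the first kind. So we may assume $a \geq k$ and $h \geq 2k-1$.

If $a<h$, then $\{h;a\}$ is in family (3), and Lemma \ref{exchange}(a) takes it to $\{a;h\}$. If $a \geq h$, then $\{h-k;a+k\}$ is in family (3), and Lemma \ref{exchange}(b) takes it to $\{a;h\}$. The hypothesis on the layer holds because a singular member of family (3) has layer exactly $\sigma$, by Theorem \ref{necessity thm} and Lemma \ref{rules}(c). The two reductions alternate. The first preserves $\min(a,h)$ and the second lowers it, so the process ends in one of the cases already covered.

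\subsection{The remaining bipartitions} These are built one box at a time.

\begin{lemma} \label{forced}
Let $\nu$ be singular. Suppose that it lies in one of the families {\rm (3)--(6)}, or in family {\rm (2)} with $e \not\equiv -1$. If $\nu+\beta$ is singular, then its last box is $\beta$.
\end{lemma}
\begin{proof}
The last box $\gamma$ of $\nu+\beta$ ends the last row of a component, and $\ct(\gamma) \equiv |\nu|$. Suppose $\gamma \neq \beta$. The last box of $\nu$ has content $\equiv |\nu|-1$, so $\gamma$ ends the last row of the other component of $\nu$.

In family (2), that box has content $\equiv m-1 \not\equiv |\nu|$. In families (3) and (4), $\gamma$ lies in the first row of $\nu^1$. This puts $\nu+\beta$ in family (2), although $h>k-r$. In family (5), $\gamma \in \nu^0$. This puts $\nu+\beta$ in family (6), contradicting \eqref{five six}. In family (6), $\ct(\gamma) \equiv |\nu|-1-x$ with $1 \leq x \leq k-2$, which is again impossible.
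\end{proof}

For such $\nu$, Lemma \ref{children}(a) shows that at least one of the steps permitted in the proof of Theorem \ref{necessity thm} leads to a singular bipartition of no greater layer. If only one such step is permitted, we call it \emph{forced}.

\smallskip
\emph{Family {\rm (3)} with $m \geq k$ or $a<k-1$.} The bipartition $\nu=((a),(e))$ is in family (1), and $|\nu| \equiv -1$. Apply Lemma \ref{children}(a) to it. A box in a first row would increase the layer, by Lemma \ref{top layer}. The box $B_{2,1}$ requires $m \equiv 0$ and $m \leq 0$. This fails, since either $m \geq k$, or $m \equiv a$ with $1 \leq a<k-1$. So $\nu+A_{2,1}$ is singular.

In Case 3 the step to $B_{2,1}$ is never permitted if $m \geq k$. If $a<k-1$, it is not permitted until the second row has length $a$. So the steps to all the other members are forced.

\smallskip
\emph{Family {\rm (4)}.} The bipartition $(\tau,(e))$ is in family (2), with $e \equiv k-1-b \not\equiv -1$. Case 2 permits the step that begins a new row below $\tau$. The only other permitted step occurs when $\tau$ has one row, and leads to a member of family (1) of size $\equiv 0$. That step increases the layer by Lemma \ref{top layer}. So the first step is forced. By Case 4, so are the following ones, up to $x=b$.

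\smallskip
\emph{Families {\rm (5)} and {\rm (6)}.} The base $\nu$ is now known to be singular, and it satisfies the hypotheses of Lemma \ref{children}(c). We exclude the second alternative of that lemma, namely $(\nu^0,(e+1))$ at charge $m-1$. This has the same $r$ and $h$ as $\nu$.
\begin{itemize}
\item If $\nu$ is in family (1), its size is $\equiv 0$. So its layer would be too large by Lemma \ref{top layer}.
\item If $\nu$ is in family (2), it would be in family (2). But $|\nu^0| \not\equiv m-1$.
\item If $\nu$ is in family (3) or (4), it would be in family (3) or (4). This contradicts \eqref{size}.
\end{itemize}
So $\nu+B_{2,1}$ is singular. All later steps are forced, by Cases 5 and 6. This completes the proof of Theorem \ref{classification}.

\subsection{Type $D$}

\begin{proof}[Proof of Corollary \ref{type D}]
On restriction to type $D_n$, the modules $S^{(\lambda^0,\lambda^1)}$ and $S^{(\lambda^1,\lambda^0)}$ become isomorphic. They stay irreducible unless $\lambda^0=\lambda^1$, in which case they split into two distinct irreducibles. There are no other coincidences. By Theorem \ref{mult one} the multiplicities are at most two, with equality exactly when $\lambda^0 \neq \lambda^1$ and both orderings are singular.

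At $d=0$, a singular bipartition with $\lambda^1 \neq \emptyset$ requires $c=j/k$ with $k$ even. Then $m=k/2>0$, so $\lambda^0 \neq \emptyset$ and family (5) is empty. In the other families $\lambda^0$ has at least as many rows as $\lambda^1$. If both have the same number of rows, and this number is at least two, then $\lambda$ is in family (6) and its base has $r=2$ and $b=k/2$. The second row of $\lambda^0$ is then longer than that of $\lambda^1$, so the other ordering is not singular.

Finally, for positive $a$ and $e$, the bipartition $((a),(e))$ is singular exactly when $a \equiv k/2$, or $e \equiv 0$ and $a \geq k/2$. This gives the stated conditions.

If $k$ is an even proper divisor of $n$, we may take $a=k/2$ and $e=n-a$. There are then infinitely many singular copies of one irreducible representation. Each is the lowest degree piece of the submodule it generates, so these submodules are distinct.
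\end{proof}

\subsection{Submodules and the groups $G(\ell,1,n)$} In \cite{Gri} it was suggested that singular polynomials might be found through the EZ submodule conjecture, which predicts generators $E_s$ and $Z_{p,m}$ for the lattice of submodules. Our proof does not use it, and in fact those submodules do not suffice.

For $B_3$ at $c=d=\frac12$ they are $E_1$, $Z_{1,0}$ and $Z_{3,2}$, in the notation of \cite{Gri}. Their zero sets are the union of the planes $x_i=\pm x_l$, the union of the coordinate planes, and the origin. So the zero set of any ideal in the lattice they generate is either the origin or contains the coordinate axes. But the ideal of the orbit of the line through $(0,1,1)$ is a submodule by \cite{Fei}.

The results of Section \ref{type A} allow any number of tensor factors. They therefore also constrain the singular polynomials of $G(\ell,1,n)$, which correspond to occurrences with $\ell$ factors.

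\begin{question}
Which $\ell$-partitions are singular for $G(\ell,1,n)$ when $\ell \geq 3$, and with what multiplicities?
\end{question}

\end{document}
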